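\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An Extended Modified Kadomtsev-Petviashvili Equation: Stability of Ermakov-Painlev\'e II Solutions with Prescribed and Free Moving Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Stefan-type problem of Rogers and Amster for an extended modified Kadomtsev-Petviashvili equation is solved for planar initial data that need not be self-similar. The front is either prescribed or is an unknown governed by a Stefan law, and both problems are shown to be locally well-posed in $H^1$. Let $\lambda$ be the coefficient of the Ermakov term. If $\lambda\le0$ and the front $\gamma(t+a)^{1/3}$ is prescribed, every positive similarity solution is nonlinearly asymptotically stable, with decay exponent greater than $24/\gamma^3$ whatever its amplitude. This fails for every $\lambda>0$. For a free front with $\lambda\le0$ and non-negative boundary flux, the sign of a single derivative decides stability, and in the stable case the $t^{1/3}$ law is derived together with its first correction. The proofs rest on a reduction of the linearised problem to one of cubic string type.
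\end{abstract}

\section{Introduction}

The Ermakov-Painlev\'e II equation was introduced by Rogers \cite{R14} as a reduction of coupled nonlinear Schr\"odinger systems. It has since been met in capillarity \cite{RC17} and in cold plasma theory \cite{RC18}, and it is integrable through its link with Painlev\'e XXXIV \cite{RS16}. Two-point boundary value problems for the equation and for a discrete analogue were studied by Amster and Rogers \cite{AR15,AR26}.

The use of Painlev\'e reductions in Stefan-type problems goes back to work on the Dym equation \cite{R15}. Rogers and Briozzo \cite{RB25} added a term $\lambda(t+a)^{-2}u^{-4}u_x$ to the mKdV equation and obtained Ermakov-Painlev\'e II solutions of a moving boundary problem. Rogers and Amster \cite{RA26} did so for an extended modified Kadomtsev-Petviashvili (mKP) equation. Two-component \cite{RB26}, reciprocal \cite{RCa}, Gardner \cite{RCb} and eigenfunction \cite{RCc} versions have followed. In this line of work the solution is taken to be self-similar, the law of the front is postulated, and the boundary constants are read off from the solution. To our knowledge it has not been determined whether other initial states give rise to solutions, or whether such solutions approach the exact ones.

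For KdV equations on a fixed interval there is a well-developed theory of well-posedness \cite{Ros,BSZ,CSZ} and of the decay of small solutions \cite{RUZ}. Prescribed moving intervals were treated in \cite{DL}. We borrow the Laplace transform treatment of boundary data from \cite{BSZ} and the smoothing multiplier of Kato \cite{Kato}. The present problem has in addition nonlinear flux conditions, a singular nonlinearity, an underlying state of arbitrary size and, in one version, an unknown front. Its linearisation is not self-adjoint. It turns out to be related to the cubic string, whose spectrum is real and simple by Gantmacher-Krein theory \cite{GK,LS} and has interlacing properties \cite{BGS}. We give a direct proof of the corresponding facts, which also yields an inequality needed for the free front. The resulting stability test is a slope condition, of the kind familiar for solitary waves \cite{PW}.

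The main result is Theorem \ref{main}. It shows that, for $\lambda\le0$, the similarity solutions of the problem in \cite{RA26} describe the large-time behaviour of an open set of solutions, and it gives the exact rate of approach. No smallness is required of the similarity solution or of the parameters. The range $\lambda\le0$ is optimal, and it contains the Airy-type solutions of \cite{RA26} and their B\"acklund iterates. The theorem also covers an unknown front. On the way, the similarity solutions are classified for arbitrary boundary flux (Theorem \ref{class}), whereas the flux is zero in \cite{RA26}, and well-posedness is established (Theorem \ref{wp}). After a constant rescaling of the dependent variable, the results apply to the mKdV and Gardner problems of \cite{RB25,RCb}.

\section{Ermakov-Painlev\'e II Symmetry Reduction}

Write $T=t+a$ with $a>0$, and $X=x+\alpha^*y$ with $\alpha^*\ne0$. The equation of \cite{RA26} is
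\begin{equation}\label{mkp}
U_t+U_{xxx}-3U^2U_x-3U_x\partial_x^{-1}U_y+\frac{3}{\alpha^*}U\partial_x^{-1}U_{yy}+\lambda T^{-2}U^{-4}U_x=0 .
\end{equation}
We consider positive planar solutions $U(X,t)$. As in \cite{RA26}, the nonlocal terms are interpreted by $\partial_x^{-1}U_y=\alpha^*U$ and $\partial_x^{-1}U_{yy}=\alpha^{*2}U_X$. They then cancel, leaving
\begin{equation}\label{cons}
U_t+J_X=0,\qquad J=U_{XX}-U^3-\frac{\lambda}{3}T^{-2}U^{-3}.
\end{equation}
For $U=T^{-1/3}\Psi(\xi)$, $\xi=XT^{-1/3}$, one integration gives $TJ=\xi\Psi/3+\zeta$ with $\zeta$ constant, that is,
\begin{equation}\label{ep}
\Psi''=F(\xi,\Psi):=\Psi^3+\frac{\xi}{3}\Psi+\frac{\lambda}{3}\Psi^{-3}+\zeta .
\end{equation}
Up to scaling, this is the Ermakov-Painlev\'e II equation if $\zeta=0$ and Painlev\'e II if $\lambda=0$. We retain both constants. The variational equation of \eqref{ep} is
\begin{equation}\label{q}
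h''=qh,\qquad q=3\Psi^2+\frac{\xi}{3}-\lambda\Psi^{-4}.
\end{equation}
Note that $q>0$ for $\xi\ge0$ whenever $\lambda\le0$.

\section{Two Classes of Stefan-Type Moving Boundary Problems}

Equation \eqref{cons} is posed on $0<X<S(t)$, $t>0$, with constants $P_m>0$ and $L_m,H_0\in\mathbb R$.

\subsection*{Boundary Conditions}

The conditions of \cite{RA26}, with the exponents required by scale invariance, are
\[
\begin{array}{lll}
\text{I.}& J=L_m\dot S/S&\text{on }X=S(t),\\[1mm]
\text{II.}& U=P_m/S&\text{on }X=S(t),\\[1mm]
\text{III.}& J=H_0/T&\text{on }X=0.
\end{array}
\]
\textbf{Problem A} is the problem of \cite{RA26}. It consists of \eqref{cons} and I--III with the prescribed front $S=\gamma T^{1/3}$, $\gamma>0$.

Conditions I--III do not determine the front (see the remark after Theorem \ref{wp}). In \textbf{Problem B}, $S$ is unknown and we add the classical Stefan law, with a constant $K>0$:
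\[
\begin{array}{lll}
\text{IV.}& U_X=-K\dot S&\text{on }X=S(t).
\end{array}
\]

For a similarity solution with $S=\gamma T^{1/3}$, conditions III, II and I become respectively
\begin{equation}\label{bal}
\zeta=H_0,\qquad \Psi(\gamma)=p:=P_m/\gamma,\qquad L_m-P_m=3H_0,
\end{equation}
and IV becomes $\Psi'(\gamma)=-K\gamma/3$. For a general solution, the mass $M=\int_0^SU\,dX$ obeys
\[
\dot M=H_0/T-(L_m-P_m)\dot S/S .
\]
Thus in Problem A no positive solution is global if $L_m-P_m>3H_0$, and $T^{1/3}U$ is unbounded for every global solution if $L_m-P_m<3H_0$. \emph{From now on we assume $L_m-P_m=3H_0$.} Both problems then conserve
\begin{equation}\label{inv}
I=M+3H_0\log\big(ST^{-1/3}\big).
\end{equation}

\subsection*{The Similarity Solutions}

A \emph{profile} is a solution of \eqref{ep} with $\zeta=H_0$ which is positive on $[0,\gamma]$ and has $\Psi(\gamma)=p$. Its mass is $M=\int_0^\gamma\Psi\,d\xi$. In Problem A, the profiles are parametrised by $\beta=-\Psi'(\gamma)$, which ranges over an open set $\mathcal O$. In Problem B both Cauchy data at $\gamma$ are given, and the parameter is $\gamma$, again in an open set. We write $I'$ for the derivative of $I$ along the family:
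\begin{equation}\label{slope}
I'=\frac{dM}{d\beta}\quad\text{(A)},\qquad I'=\frac{dM}{d\gamma}+\frac{3H_0}{\gamma}\quad\text{(B)}.
\end{equation}

Consider Problem A. We first show that a bound $M\le M_1$ implies bounds for $\beta$ and $B=\max\Psi$. Constants $C$ may depend on $M_1$ and the parameters. The function
\[
\mathcal E=\tfrac12\Psi'^2-\tfrac14\Psi^4-\tfrac16\xi\Psi^2+\tfrac{\lambda}{6}\Psi^{-2}-H_0\Psi
\]
satisfies $\mathcal E'=-\Psi^2/6$, so that
\begin{equation}\label{en}
\tfrac12\beta^2-C\le\mathcal E\le\tfrac12\beta^2+C+\tfrac16M_1B .
\end{equation}
Put $N=(p^4+\beta^2+B)^{1/4}$. Where $\Psi\ge N$, \eqref{en} gives $|\Psi'|\le C\Psi^2$. If $B>N$, integrate $|\Psi'|/\Psi\le C\Psi$ over an interval on which $\Psi\ge N$ and whose end values are $B$ and $N$. This gives $\log(B/N)\le CM_1$. Hence $B\le CN$ in all cases, and so $B^2\le C(1+|\beta|)$. On the other hand,
\[
(\Psi^2)''=4\mathcal E+3\Psi^4+\tfrac43\xi\Psi^2+6H_0\Psi\ge2\beta^2-C .
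\]
Taylor's formula at $\gamma$ gives $B^2\ge\Psi(0)^2\ge\gamma^2\beta^2-C(1+|\beta|)$. The two inequalities bound $\beta$ and $B$.

Let $\lambda<0$. Then $F$ increases from $-\infty$ to $+\infty$ as $\Psi$ runs over $(0,\infty)$. For each $b>0$, small and large constants are ordered lower and upper solutions of the Dirichlet problem $\Psi(0)=b$, $\Psi(\gamma)=p$. That problem therefore has a solution $\Psi^b$ between them \cite{DH}. By the maximum principle it is the only positive solution, and $0\le\Psi^{b'}-\Psi^b\le b'-b$ for $b'>b$. So $M$ is continuous and strictly increasing in $b$. By the bound just proved, $M\to\infty$ as $b\to\infty$. Finally choose $0<\epsilon\le p$ with $F<0$ for $0<\Psi\le\epsilon$. Then $\Psi^b-\epsilon\xi/\gamma$ cannot have a negative minimum, whence $M\ge\epsilon\gamma/2$.

Let $\lambda>0$. If $M\le M_1$, then \eqref{en} also bounds $|\Psi'|$ and $\Psi^{-1}$. The set $\{\beta\in\mathcal O:M\le M_1\}$ is therefore compact. It follows that $M\to\infty$ at both ends of every component of $\mathcal O$. We have proved:

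\begin{theorem}\label{class}
Consider Problem A with $L_m-P_m=3H_0$, a relation which is necessary for a similarity solution to exist.
\begin{enumerate}
\item[(i)] If $\lambda<0$, there is $M_*>0$ such that there is exactly one profile of each mass $M>M_*$, and none of mass $M\le M_*$.
\item[(ii)] If $\lambda>0$ and some profile exists, then every sufficiently large mass is carried by at least two profiles, and there are profiles with $I'<0$.
\end{enumerate}
\end{theorem}

For any $\lambda$, $H_0$ and $p>0$, local solvability of \eqref{ep} provides profiles when $\gamma$ is small. Thus (ii) is not vacuous for any $\lambda>0$.

\section{The Initial Value Problem}

Fix $\gamma>0$. In Problem A it is the prescribed constant, and in Problem B it is any reference value. Set
\begin{equation}\label{var}
R=\frac S\gamma,\quad \xi=\frac XR,\quad w=RU,\quad \tau=\int_0^t\frac{dt}{R^3},\quad e^{3\ell}=\frac{R^3}{T},\quad \nu=R^2\dot R .
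\end{equation}
Primes on functions of $\xi$ denote $\partial_\xi$. With $f=w^3+\frac\lambda3e^{6\ell}w^{-3}+\nu\xi w$, both problems take the form
\begin{equation}\label{sys}
\begin{aligned}
&w_\tau+w'''=f'\quad(0<\xi<\gamma),\qquad \ell_\tau=\nu-\tfrac13e^{3\ell},\\
&w''=f+H_0e^{3\ell}\ \text{ at }\xi=0,\qquad w''=f+3H_0\nu,\quad w=p\ \text{ at }\xi=\gamma,
\end{aligned}
\end{equation}
where
\begin{equation}\label{clo}
\ell=0,\quad\nu=\tfrac13\quad\text{(A)},\qquad\qquad \nu=-\frac{w'(\gamma,\tau)}{K\gamma}\quad\text{(B)}.
\end{equation}
This system is autonomous, and the similarity solutions are its equilibria. The original variables are recovered from
\begin{equation}\label{back}
\log(T/a)=\int_0^\tau e^{3\ell}\,d\tau,\qquad S=\gamma e^{\ell}T^{1/3}.
\end{equation}

Let $V=\{v\in H^1(0,\gamma):v(\gamma)=0\}$ and $Z_\theta=C([0,\theta];V)\cap L^2(0,\theta;H^2)$. Consider first
\begin{equation}\label{lin}
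v_\tau+v'''=g,\qquad v''(0,\tau)=b_0,\quad v''(\gamma,\tau)=b_1,\quad v(\gamma,\tau)=0,\qquad v(\cdot,0)=v_0 .
\end{equation}
By a solution we mean $v\in Z_\theta$ with initial value $v_0$ such that
\begin{equation}\label{weak}
\frac{d}{d\tau}\int_0^\gamma v\psi=\int_0^\gamma(v''\psi'+g\psi)+b_0\psi(0)-b_1\psi(\gamma)\qquad\text{for all }\psi\in H^1 .
\end{equation}

\begin{lemma}\label{L}
Let $0<\theta\le\theta_0$, $v_0\in V$, $g\in L^2(0,\theta;L^2)$ and $b_0,b_1\in L^2(0,\theta)$. Then \eqref{lin} has a unique solution, and, with the norms of these spaces,
\[
\|v\|_{Z_\theta}\le C(\gamma,\theta_0)\big(\|v_0\|+\|g\|+\|b_0\|+\|b_1\|\big).
\]
\end{lemma}

\begin{proof}
By scaling, take $\gamma=1$. Let $A_0=-\partial_\xi^3$ on
\[
D=\{\phi\in H^3:\phi(0)=\phi(1)=\phi'(1)=0\}.
\]
Then $\langle A_0\phi,\phi\rangle=-\phi'(0)^2/2$, and $A_0:D\to L^2$ is bijective. So $A_0$ generates a contraction semigroup on $L^2$.

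\emph{Uniqueness.} For zero data, $\psi=1$ gives $\int_0^1v=0$, so that $\phi=\int_0^\xi v$ lies in $L^2(0,\theta;D)$. Test functions with $\psi(1)=0$ give $\phi_\tau=A_0\phi$. Hence $\|\phi\|_{L^2}$ is non-increasing and $\phi=0$.

\emph{The case $g=b_0=b_1=0$.} Subtracting a multiple of the stationary solution $1-\xi$, assume $\int_0^1v_0=0$. By Grisvard's theorem \cite{Gr}, the interpolation space $[L^2,D]_{2/3}$ consists of the $H^2$ functions satisfying the three conditions in $D$. The semigroup is strongly continuous on this space, which contains $\phi_0=\int_0^\xi v_0$. Put $\phi=e^{\tau A_0}\phi_0$ and $v=\phi'$. This gives the bound in $C([0,\theta];V)$. If $\phi_0\in D(A_0^2)$, then $v''=-\phi_\tau\in D$. So \eqref{lin} holds classically, and integration by parts gives
\[
\frac{d}{d\tau}\int_0^1\xi v'^2+3\int_0^1v''^2=0 .
\]
This is the bound in $L^2(0,\theta;H^2)$. General $v_0$ follow by density.

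\emph{The case $v_0=0$.} By density, let $g,b_0,b_1$ be smooth with compact support in $0<\tau<\theta$. The Laplace transform of \eqref{lin} is
\begin{equation}\label{lap}
s\hat v+\hat v'''=\hat g,\qquad \hat v''(0)=\hat b_0,\quad\hat v''(1)=\hat b_1,\quad\hat v(1)=0 .
\end{equation}
For $\Re s\ge8$, number the roots of $k^3=-s$ so that $\Re k_1\le-\sqrt3$ and $\Re k_2,\Re k_3>0$. The functions $Y_j=\hat v''+k_j\hat v'+k_j^2\hat v$ satisfy
\[
Y_j'=k_jY_j+\hat g,\qquad Y_j(1)=\hat b_1+k_j\hat v'(1),\qquad \textstyle\sum_jY_j(0)=3\hat b_0 .
\]
Put $Q=\|\hat g\|_{L^2}+|\hat b_0|+|\hat b_1|$ and $z=|s|^{1/3}|\hat v'(1)|$. Integration from $\xi=1$ gives $|Y_2|,|Y_3|\le z+Q$, and so $|Y_1(0)|\le2z+5Q$. Since $e^{-\sqrt3}<1/4$, integration of $Y_1$ from $\xi=0$ gives $z\le\frac14(2z+5Q)+Q$. Thus $z$ and all the $Y_j$ are $O(Q)$. As $3\hat v^{(n)}=\sum_jk_j^{n-2}Y_j$ for $n=0,1,2$,
\begin{equation}\label{res}
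|\hat v''|+|s|^{1/3}|\hat v'|+|s|^{2/3}|\hat v|\le CQ\qquad\text{on }[0,1].
\end{equation}
In particular \eqref{lap} is uniquely solvable. Its solution is analytic and rapidly decreasing in $\Re s\ge8$, so the inverse transform is a smooth solution of \eqref{lin} vanishing for $\tau\le0$.

By \eqref{res} and Plancherel's theorem, the norms of the data control
\[
e^{-8\tau}v\in L^2(\mathbb R;H^2),\qquad e^{-8\tau}v'(0,\cdot)\in H^{1/3}(\mathbb R),\qquad e^{-8\tau}v_\tau(0,\cdot)\in H^{-1/3}(\mathbb R).
\]
Moreover,
\[
\frac{d}{d\tau}\int_0^1v'^2=-2v'(0,\tau)v_\tau(0,\tau)+b_1^2-b_0^2-2\int_0^1v''g .
\]
Multiply by $e^{-16\tau}$ and integrate over $(0,\tau_1)$. Multiplication by the indicator of an interval is bounded on $H^{1/3}(\mathbb R)$, uniformly in the interval, because $1/3<1/2$ \cite{LM}. The first term on the right is therefore controlled by duality. The bound in $C([0,\theta];V)$ follows.
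\end{proof}

A solution of \eqref{sys}--\eqref{clo} is now defined as a pair $w\in p+Z_\theta$, $\ell\in H^1(0,\theta)$, with $w>0$, such that the equation for $\ell$ holds and $v=w-p$ solves \eqref{lin} with
\[
g=f',\qquad b_0=f|_{\xi=0}+H_0e^{3\ell},\qquad b_1=f|_{\xi=\gamma}+3H_0\nu .
\]
Taking $\psi=1$, and then $\psi(\gamma)=0$, shows that \eqref{weak} is equivalent to the conservation of $I=\int_0^\gamma w+3H_0(\ell+\log\gamma)$ together with
\begin{equation}\label{pot}
\partial_\tau\int_0^\xi w+w''=f+H_0e^{3\ell}.
\end{equation}

Let $\theta\le1$. The inequality $|v'(\gamma)|^2\le C\|v\|_{H^1}\|v\|_{H^2}$ shows that $v\mapsto v'(\gamma,\cdot)$ is bounded from $Z_\theta$ to $L^4(0,\theta)$, uniformly in $\theta$. Since $H^1$ is a Banach algebra, the map
\[
(v,\ell)\mapsto\big(g,\,b_0,\,b_1,\,\nu-\tfrac13e^{3\ell}\big)
\]
is smooth from the open set $\{w>0\}$ of $Z_\theta\times C[0,\theta]$ into $L^4(0,\theta;L^2\times\mathbb R^3)$. The map and its derivative are bounded in terms of $\|v\|_{Z_\theta}$, $\max|\ell|$ and $1/\min w$. Passing from $L^4$ to $L^2$ in time gains a factor $\theta^{1/4}$.

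Given data $(w_0,\ell_0)$ with $w_0>0$, let $v^0$ solve \eqref{lin} with initial value $w_0-p$ and no forcing. For small $\theta$ we have $p+v^0\ge\frac34\min w_0$. Hence $w\ge\frac12\min w_0$ on a ball about $(v^0,\ell_0)$ whose radius is independent of $\theta$. Compose the above map with the solution operator of Lemma \ref{L} and with integration of $\ell_\tau$. For small $\theta$ the composition is a contraction of this ball, uniformly for nearby data. Its fixed point depends smoothly on the data by the implicit function theorem. Any solution lies in the ball for a short time, which gives uniqueness. Continuation yields:

\begin{theorem}\label{wp}
Let $\lambda\in\mathbb R$ and $S_0>0$, with $S_0=\gamma a^{1/3}$ in Problem A. Let $U_0\in H^1(0,S_0)$ be positive on $[0,S_0]$, with $U_0(S_0)=P_m/S_0$. Then each of Problems A and B has a unique maximal solution with these data. If it exists for $0\le\tau\le\theta$, so do the solutions with nearby data, and $(w-p,\ell)\in Z_\theta\times C[0,\theta]$ is a smooth function of $(w_0,\ell_0)$.
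\end{theorem}

The same contraction argument solves I--III for any prescribed positive $C^1$ front, since $\ell$ and $\nu$ are then given continuous functions. This is why a free front needs a fourth condition.

\section{A Cubic String Reduction}

Fix a similarity solution $(\Psi,\gamma)$ and use this $\gamma$ in \eqref{var}. The perturbation $u=(w-\Psi,\ell)$ lies in $\mathcal X=V\times\{0\}$ for Problem A and in $\mathcal X=V\times\mathbb R$ for Problem B. The invariant $I$ is affine in $u$, and its level sets are translates of
\[
\mathcal X_0=\Big\{(v,\delta)\in\mathcal X:\int_0^\gamma v+3H_0\delta=0\Big\}.
\]

The derivative of the flow at $u=0$ restricts to a strongly continuous semigroup $\mathcal G(\tau)$ on $\mathcal X_0$. It gives the unique solution of the linearised system. It is compact for $\tau>0$. Indeed, for bounded data, $v$ is bounded in $L^2(0,\tau;H^2)$, $v_\tau$ in $L^2(0,\tau;(H^1)^*)$, and $\delta$ in $H^1(0,\tau)$. By the Aubin-Lions lemma the trajectories are precompact in $L^2(0,\tau;\mathcal X)$. Compactness follows on applying
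\[
\|\mathcal G(\tau)u\|^2\le C\tau^{-1}\int_0^\tau\|\mathcal G(\tau')u\|^2d\tau'
\]
to differences.

We use two standard facts about compact semigroups \cite[Ch.~IV--V]{EN}. First, the non-zero spectrum of $\mathcal G(1)$ consists of the numbers $e^s$, where $s$ is an eigenvalue of the generator. Second, suppose that $-\kappa_1$ is an algebraically simple eigenvalue with spectral projection $\Pi$, and that all the others have real part less than $-\kappa<-\kappa_1$. Then
\begin{equation}\label{dec}
\mathcal G(\tau)=e^{-\kappa_1\tau}\Pi+O(e^{-\kappa\tau}).
\end{equation}

\subsection*{The Characteristic Function}

By \eqref{sys}, the variation of $\nu$ is $\delta_\tau+\delta$. The linearisation of \eqref{pot} is therefore
\[
\partial_\tau\int_0^\xi v+v''-qv=(2\lambda\Psi^{-3}+3H_0)\delta+(\delta_\tau+\delta)\xi\Psi ,
\]
and in Problem B we also have $v'(\gamma)=-K\gamma(\delta_\tau+\delta)$. Equation \eqref{ep} and its derivative $\Psi'''=q\Psi'+\Psi/3$ give the identity
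\[
(\xi\Psi)'''-q(\xi\Psi)'=\xi\Psi+2\lambda\Psi^{-3}+3H_0 .
\]
Consequently the substitution $\phi=\int_0^\xi v-\delta\,\xi\Psi$ removes all the source terms. On $\mathcal X_0$ the linearised system is equivalent to
\begin{equation}\label{phi}
\phi_\tau+\phi'''-q\phi'=0,\qquad\phi|_{\xi=0}=0,\qquad(\phi,-\phi',\phi'')|_{\xi=\gamma}=(c_0d,\ c_1d,\ c_2d+c_3d_\tau).
\end{equation}
In Problem A, $(c_0,c_1,c_2,c_3)=(0,0,1,0)$ and $d$ merely denotes $\phi''|_{\xi=\gamma}$. In Problem B, $d=-\gamma\delta$ and
\begin{equation}\label{c}
c_0=\frac{L_m}{\gamma},\qquad c_1=\frac{K\gamma}{3}-\frac{P_m}{\gamma^2},\qquad c_2=\Psi''(\gamma)+\frac K3,\qquad c_3=K .
\end{equation}

Define $\Phi(\xi,s)$ and the entire function $\Delta$ by
\[
\Phi'''-q\Phi'+s\Phi=0,\qquad(\Phi,-\Phi',\Phi'')|_{\xi=\gamma}=(c_0,c_1,c_2+c_3s),\qquad\Delta(s)=\Phi(0,s).
\]
A solution of \eqref{phi} with time dependence $e^{s\tau}$ is a multiple of $(\phi,d)=e^{s\tau}(\Phi,1)$. So the eigenvalues are exactly the zeros of $\Delta$, and each eigenspace is one-dimensional. A Jordan chain would give a solution $e^{s\tau}(\phi_1+\tau\Phi,\,d_1+\tau)$. Uniqueness for the Cauchy problem at $\gamma$ forces $\phi_1=\partial_s\Phi+d_1\Phi$, and then $\phi_1(0)=0$ requires $\partial_s\Delta=0$. Simple zeros are thus algebraically simple eigenvalues.

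At $s=0$, the function $h=-\Phi'$ solves \eqref{q} with $h(\gamma)=c_1$ and $h'(\gamma)=-c_2$. Differentiating the Cauchy data of the profiles shows that $h=\partial\Psi/\partial\beta$ in Problem A and $h=\partial\Psi/\partial\gamma$ in Problem B. In the latter case $c_0=p+3H_0/\gamma$. Hence, in both problems,
\begin{equation}\label{D0}
\Delta(0)=c_0+\int_0^\gamma h=I' .
\end{equation}

Introduce the adjoint system
\begin{equation}\label{adj}
\chi_1'=\chi_2,\qquad\chi_2'=q\chi_1+\chi_3,\qquad\chi_3'=s\chi_1,\qquad(\chi_1,\chi_2,\chi_3)|_{\xi=0}=(0,0,1).
\end{equation}
For $q=0$ this is the uniform cubic string. The expression $\chi_1\Phi''-\chi_2\Phi'+\chi_3\Phi$ is independent of $\xi$. With subscripts to distinguish the two problems, and $c_j$ as in \eqref{c}, we obtain
\begin{equation}\label{DD}
\Delta_A=\chi_1|_{\xi=\gamma},\qquad\Delta_B=\big[(c_2+Ks)\chi_1+c_1\chi_2+c_0\chi_3\big]_{\xi=\gamma}.
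\end{equation}
For $s=k^3$, the vector $(k^2\chi_1,k\chi_2,\chi_3)$ solves a system whose matrix is $k$ times a cyclic permutation matrix, plus $O(1/|k|)$. Gronwall's inequality then gives, for $q$ of either sign,
\begin{equation}\label{growth}
|\Delta_A(s)|\le Ce^{\gamma|s|^{1/3}}\quad(s\in\mathbb C),\qquad\Delta_A(s)\sim\tfrac13s^{-2/3}e^{\gamma s^{1/3}}\quad(s\to+\infty).
\end{equation}

\subsection*{A Positivity Property}

For the rest of this section let $\lambda\le0$, so that $q>0$. For functions $\psi_1,\psi_2$ that are entire in $s$ and real for real $s$, put
\[
\{\psi_1,\psi_2\}=\Im(\overline{\psi_1}\psi_2)/\Im s .
\]
For real $s$ this is understood as its limit, $\psi_1\partial_s\psi_2-\psi_2\partial_s\psi_1$. By \eqref{adj}, the following six quantities satisfy a closed system:
\[
\begin{array}{ll}
\mu_1=\{\chi_1,\chi_2\},\qquad&\mu_1'=\mu_2,\\[1mm]
\mu_2=\{\chi_1,\chi_3\},&\mu_2'=\mu_3+|\chi_1|^2,\\[1mm]
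\mu_3=\{\chi_2,\chi_3\},&\mu_3'=\mu_4+q\mu_2,\\[1mm]
\mu_4=\{\chi_2,s\chi_1\},&\mu_4'=\mu_5+q|\chi_1|^2+|\chi_2|^2,\\[1mm]
\mu_5=\{\chi_3,s\chi_1\},&\mu_5'=\mu_6,\\[1mm]
\mu_6=\{\chi_3,s\chi_2\},&\mu_6'=|s|^2\mu_1+q\mu_5+|\chi_3|^2 .
\end{array}
\]
All six vanish at $\xi=0$, and all coefficients and sources are non-negative. Picard iteration shows that every $\mu_j\ge0$. It follows that $\mu_2$ is non-decreasing, and positive for $\xi>0$. Since $\mu_1=\int_0^\xi\mu_2$,
\begin{equation}\label{key}
0<\mu_1(\gamma)\le\gamma\mu_2(\gamma)\qquad\text{for every }s\in\mathbb C .
\end{equation}

\subsection*{The Prescribed Front}

Since $\mu_1(\gamma)>0$, the function $\Delta_A$ has no non-real zero and no multiple real zero. For $s\ge0$, the system \eqref{adj} has non-negative coefficients, and so $\Delta_A(s)>0$. By \eqref{growth}, $\Delta_A$ has order $1/3$. Hadamard's theorem gives the infinite product
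\[
\Delta_A(s)=\Delta_A(0)\prod_{n\ge1}\big(1+s/\kappa_n^A\big),\qquad0<\kappa_1^A<\kappa_2^A<\cdots .
\]

To bound $\kappa_1^A$, use the variable $r=\gamma-\xi$, and set $\Phi_0=\Phi|_{s=0}$ and $h_1=\partial_r\partial_s\Phi|_{s=0}$. The function $h=\partial_r\Phi_0$ vanishes at $r=0$ and is positive and convex for $r>0$. Hence $\Phi_0\le rh/2$. Also $\partial_r^2h_1-qh_1=\Phi_0$ with zero Cauchy data, so that $h\,\partial_rh_1-h_1\partial_rh=\Phi_0^2/2$. Therefore
\[
\partial_r\Big(\frac{h_1}{h}\Big)=\frac{\Phi_0^2}{2h^2}\le\frac{r^2}{8},\qquad h_1\le\frac{\gamma^3}{24}\,h .
\]
Integration over $0<r<\gamma$ gives
\begin{equation}\label{trace}
\sum_{n\ge1}\frac1{\kappa_n^A}=\frac{\partial_s\Delta_A(0)}{\Delta_A(0)}\le\frac{\gamma^3}{24}.
\end{equation}

\subsection*{The Free Front}

Suppose that
\begin{equation}\label{hyp}
L_m>0,\qquad K\gamma^3+9H_0>0 .
\end{equation}
Both inequalities are automatic when $H_0\ge0$, and so in the Ermakov-Painlev\'e II case $H_0=0$. Although $c_1$ may be negative, \eqref{key} gives, at $\xi=\gamma$,
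\[
\Lambda:=c_1\mu_1+c_0\mu_2\ge\Big(c_1+\frac{c_0}{\gamma}\Big)\mu_1=\frac{K\gamma^3+9H_0}{3\gamma^2}\,\mu_1>0 .
\]
By \eqref{DD}, the quotient $W=\Delta_B/\Delta_A$ satisfies
\[
\frac{\Im W}{\Im s}=K+\frac{\Lambda}{|\Delta_A|^2}>K .
\]
Thus $\Delta_B$ has only real zeros, and $\partial_sW>K$ on the real axis away from the points $-\kappa_n^A$. At those points $\Lambda=-\Delta_B\,\partial_s\Delta_A$, so $\Delta_B\ne0$ and $W$ has a pole. Hence $W$ increases from $-\infty$ to $+\infty$ between consecutive poles, and also on $(-\kappa_1^A,\infty)$. It has exactly one zero, which is simple, in each of these intervals. By \eqref{D0}, $W(0)$ has the sign of $I'$ for Problem B. We have proved:

\begin{theorem}\label{spec}
Let $\lambda\le0$.
\begin{enumerate}
\item[(i)] In Problem A, $I'>0$. The eigenvalues $-\kappa_n^A$ are real and algebraically simple, and $\kappa_1^A>24/\gamma^3$.
\item[(ii)] In Problem B under \eqref{hyp}, the eigenvalues $-\kappa_n^B$ are real and algebraically simple, with $\kappa_1^B<\kappa_1^A<\kappa_2^B<\kappa_2^A<\cdots$. The number $\kappa_1^B$ has the sign of $I'$.
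\end{enumerate}
\end{theorem}

\section{Nonlinear Stability}

By Theorem \ref{wp}, the time-one map $\mathcal T$ of \eqref{sys} is defined and smooth near $u=0$. It preserves $I$, so its derivative at any such point maps $\mathcal X_0$ into itself. We drop the superscripts on $\kappa_n$.

Suppose first that Theorem \ref{spec} applies and that $I'>0$, so that $\kappa_1>0$. The neighbouring similarity solutions form a smooth curve of equilibria through $0$. In Problem B, the one with front constant $\gamma e^\ell$ and profile $\tilde\Psi$ is represented by $w=e^\ell\tilde\Psi(e^\ell\xi)$. Since $I'\ne0$, the level set of $I$ through a small $u_0$ meets this curve near $0$ in a single point $u_\infty$, and $\|u_\infty\|\le C\|u_0\|$.

Choose an equivalent norm on $\mathcal X_0$ in which $\|\mathcal G(1)\|<1$. By continuity, the norm of $D\mathcal T(u)|_{\mathcal X_0}$ is bounded by a constant less than $1$ for all $u$ near $0$. So $\mathcal T$ contracts a ball of fixed radius about $u_\infty$ in the level set. The flow is Lipschitz in the data for $0\le\tau\le1$. The solution therefore exists for all $\tau\ge0$, satisfies $\|u(\tau)\|\le C\|u_0\|$, and tends to $u_\infty$. By \eqref{back} it exists for all $t\ge0$.

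To find the rate, take the limit $(\Psi_\infty,\gamma_\infty)$ as the reference solution. This rescales $\xi$, $w$ and $\tau$ by constants and shifts $\ell$. The conditions \eqref{hyp} and $I'>0$ are open, so they still hold. Now $u_n=u(n)$ lies in $\mathcal X_0$, tends to $0$, and satisfies
\[
u_{n+1}=\mathcal G(1)u_n+r_n,\qquad r_n=O(\|u_n\|^2).
\]
Fix $\kappa_1<\kappa<\min(2\kappa_1,\kappa_2)$ and $\kappa/2<\kappa'<\kappa_1$. A norm in which $\|\mathcal G(1)\|<e^{-\kappa'}$ shows that $u_n=O(e^{-\kappa'n})$, with constant $O(\|u_0\|)$ when $u_0$ is small enough. Inserting \eqref{dec} into $u_n=\mathcal G(n)u_0+\sum_{j<n}\mathcal G(n-1-j)r_j$ gives
\begin{equation}\label{un}
u_n=e^{-\kappa_1n}\,\Pi\Big(u_0+\sum_{j\ge0}e^{\kappa_1(j+1)}r_j\Big)+O(e^{-\kappa n}).
\end{equation}
This extends to non-integer times, because $u(n+\tau)=\mathcal G(\tau)u_n+O(\|u_n\|^2)$ for $0\le\tau\le1$. The series is $O(\|u_0\|^2)$. The leading term is therefore non-zero when $u_0$ is a small non-zero multiple of the first eigenvector. Finally, \eqref{back} gives $\log T=\tau+\mathrm{const}+O(e^{-\kappa_1\tau})$, which turns \eqref{un} into an expansion in powers of $T$.

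Suppose next that $I'<0$. In Problem A, \eqref{D0} and \eqref{growth} show that $\Delta_A$ has a positive zero. In Problem B, Theorem \ref{spec}(ii) supplies a positive eigenvalue under its hypotheses. In either case $\mathcal G(1)$ has spectral radius greater than $1$. We apply \cite[Theorem 5.1.5]{He} to $\mathcal T|_{\mathcal X_0}$. That theorem states that the origin is unstable for a continuous map of the form $\mathcal Lu+O(\|u\|^2)$ on a Banach space, if $\mathcal L$ is bounded, linear and of spectral radius greater than $1$.

We call a similarity solution \emph{asymptotically stable} if, whenever
\[
\|u(0)\|=\|w(\cdot,0)-\Psi\|_{H^1(0,\gamma)}+|\ell(0)|
\]
is sufficiently small, the solution is global and positive, obeys $\|u\|\le C\|u(0)\|$, and converges to the neighbouring similarity solution with the same value of $I$. We call it \emph{unstable} if there are arbitrarily close data, with the same value of $I$, whose solutions leave a fixed neighbourhood of it. Together with Theorems \ref{class} and \ref{spec}, the preceding argument proves the main result.

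\begin{theorem}\label{main}
Let $L_m-P_m=3H_0$, and let $I'$ be given by \eqref{slope}.
\begin{enumerate}
\item[(i)] If $\lambda\le0$, every positive similarity solution of Problem A is asymptotically stable.
\item[(ii)] If $\lambda>0$ and Problem A has a positive similarity solution, then it has an unstable one. Every profile with $I'<0$ is unstable.
\item[(iii)] Let $\lambda\le0$, and let $H_0\ge0$ or, more generally, let \eqref{hyp} hold. A positive similarity solution of Problem B is asymptotically stable if $I'>0$ and unstable if $I'<0$.
\end{enumerate}
In the stable cases, let $(\Psi_\infty,\gamma_\infty)$ be the limit. Let $-\kappa_1>-\kappa_2$ be its two largest eigenvalues and $(v_1,\delta_1)$ its first eigenvector. There is a constant $c$ such that, for every $\kappa<\min(2\kappa_1,\kappa_2)$,
\begin{align*}
\frac{S}{\gamma_\infty}\,U\Big(\frac{S\xi}{\gamma_\infty},t\Big)&=\Psi_\infty(\xi)+c\,T^{-\kappa_1}v_1(\xi)+O(T^{-\kappa})\qquad\text{in }H^1(0,\gamma_\infty),\\
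S(t)&=\gamma_\infty T^{1/3}\big(1+c\,\delta_1T^{-\kappa_1}+O(T^{-\kappa})\big)
\end{align*}
as $t\to\infty$. The rate is exact, since $c\ne0$ for some data arbitrarily close to the limit. In Problem A, $\gamma_\infty=\gamma$, $\delta_1=0$ and $\kappa_1>24/\gamma^3$. In Problem B, $\delta_1\ne0$.
\end{theorem}

\section{An Airy Application}

Let $H_0=0$, and let $\omega(z)$ be a real solution of Painlev\'e II, $\omega_{zz}=2\omega^3+z\omega+\alpha$. We recall the Painlev\'e XXXIV connection used in \cite{RC17,RB25,RA26}, in the normalisation of \eqref{ep}. The function $\sigma=\omega_z+\omega^2+z/2$ satisfies
\[
\sigma_{zz}=\frac{\sigma_z^2-(\alpha+\frac12)^2}{2\sigma}+2\sigma^2-z\sigma .
\]
Hence, where $\sigma>0$, equation \eqref{ep} is solved by
\begin{equation}\label{p34}
\Psi(\xi)=k\sqrt{\sigma(-k\xi)},\qquad k^3=\tfrac23,\qquad\lambda=-\tfrac13\big(\alpha+\tfrac12\big)^2 .
\end{equation}
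Here $\lambda\le0$. So every profile obtained in this way is asymptotically stable in Problem A. This includes the Airy-type profiles and all those generated from them by B\"acklund transformations.

With a free front, both alternatives of Theorem \ref{main}(iii) occur. For $\alpha=1/2$, so that $\lambda=-1/3$, the Airy-type solutions are $\Psi^2=-2(\log\varphi)''$ with $\varphi''=\xi\varphi/3$. Take $\varphi=\mathrm{Ai}(3^{-1/3}\xi)$. Since $\varphi'^2-\xi\varphi^2/3=\frac13\int_\xi^\infty\varphi^2$,
\begin{equation}\label{airy}
\Psi(\xi)^2=\frac23\int_0^\infty\frac{\varphi(\xi+r)^2}{\varphi(\xi)^2}\,dr>0\qquad(\xi\ge0).
\end{equation}
Thus $(\log\varphi)''<0$, and differentiation under the integral sign gives $\Psi'<0$. For every $\gamma>0$, \eqref{airy} is therefore a profile for both problems, with $L_m=P_m=\gamma p$ and $K=3\beta/\gamma$, where $p=\Psi(\gamma)$ and $\beta=-\Psi'(\gamma)>0$. By \eqref{D0} and \eqref{DD}, Problem B has
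\[
I'=p+\Big(\beta-\frac p\gamma\Big)\chi'(\gamma)+\Big(\Psi''(\gamma)+\frac\beta\gamma\Big)\chi(\gamma),
\]
where $\chi''=q\chi+1$ and $\chi(0)=\chi'(0)=0$.

As $\gamma\to0$, we have $\chi(\gamma)=\gamma^2/2+O(\gamma^4)$ and $\chi'(\gamma)=\gamma+O(\gamma^3)$. Hence $I'=\frac32|\Psi'(0)|\gamma+O(\gamma^2)>0$.

As $\xi\to\infty$, the termwise differentiable expansion of $\mathrm{Ai}$ gives $\Psi\sim(3\xi)^{-1/4}$, $\Psi'/\Psi\sim-1/(4\xi)$ and $\Psi''/\Psi\sim5/(16\xi^2)$. By convexity, $\chi(\gamma)\le\gamma\chi'(\gamma)$. So, as $\gamma\to\infty$,
\[
\frac{I'}{p}=1-\Big(\frac34+o(1)\Big)\frac{\chi'(\gamma)}{\gamma}+\Big(\frac9{16}+o(1)\Big)\frac{\chi(\gamma)}{\gamma^2}\le1-\Big(\frac3{16}+o(1)\Big)\frac{\chi'(\gamma)}{\gamma}.
\]
Since $q\ge\xi/3$ and $\chi\ge\xi^2/2$, we have $\chi'(\gamma)\ge\gamma^4/24$. Hence $I'<0$ for large $\gamma$.

The solution \eqref{airy} is thus stable for every $\gamma$ when the front is prescribed. When the front is free, it is stable for small $\gamma$ and unstable for large $\gamma$.

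\section{Temporal Modulation via Involutory Transformations}

The modulated problems of \cite{RA26} are the images of Problem A under
\[
dt^*=\rho^{-2}dt,\qquad U^*=U/\rho,\qquad\rho^*=1/\rho,
\]
where $\rho(t)$ is smooth and positive and $x,y$ are unchanged. This is a bijection between solutions, and it preserves the quotient of any two of them. Theorems \ref{wp} and \ref{main} therefore transfer, with perturbations measured in relative terms. In particular, let $\lambda\le0$ and $\int_0^\infty\rho^{*-2}dt^*=\infty$. For data near a modulated similarity solution, the solution $U^*$ and the limiting modulated similarity solution $U_\infty^*$ satisfy
\[
\sup_{0\le X\le S}\Big|\frac{U^*}{U^*_\infty}-1\Big|\le C\Big(a+\int_0^{t^*}\rho^{*-2}dt^*\Big)^{-\kappa_1},\qquad\kappa_1>\frac{24}{\gamma^3}.
\]

\section{Conclusion}

For $\lambda\le0$, the Ermakov-Painlev\'e II solutions of the moving boundary problem in \cite{RA26}, and their counterparts with non-zero flux, attract all nearby solutions. The limit is selected by the conserved quantity $I$, and the rate is given by the first eigenvalue of a problem of cubic string type. Unstable similarity solutions appear for every $\lambda>0$. When the front is governed by a Stefan law, $\lambda\le0$ and \eqref{hyp} holds, stability is decided by the sign of $I'$.

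The stability results are local and concern planar solutions. Transverse perturbations of the nonlocal equation \eqref{mkp}, data far from a profile, the marginal case $I'=0$ and a full description of the spectrum for $\lambda>0$ are not treated here.

\end{document}
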